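\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{define}[theorem]{Definition}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dom}{dom}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cE}{\mathcal{E}_P^s}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{A short proof of the Hessian formula for spectral partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkolaiko, Canzani, Cox and Marzuola proved that the Hessian of the equipartition energy at a smooth critical partition is given by a two-sided Dirichlet-to-Neumann map. Their argument, like its later extension to partitions with corners, goes through the second variation formula for a Dirichlet eigenvalue. We prove the theorem without this formula. An exact identity writes the change in energy as a quadratic form evaluated on the change in the ground states, so the Hessian is obtained from a first-order limit. That limit follows from the spectral gap on each subdomain. No curvature terms appear, and the argument is the same for bipartite and non-bipartite partitions.
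\end{abstract}

\maketitle

\section{Introduction}

Consider a closed, connected Riemannian manifold $(M^n,g)$ and a Laplacian eigenfunction $\psi_*$ whose eigenvalue $\lambda_*$ first occurs in position $\ell$ of the spectrum. By Courant's theorem, $\psi_*$ has $k\le\ell$ nodal domains. The difference $\ell-k$ is the \underline{nodal deficiency}, and two exact formulas are known for it.

The first is variational. A partition $P=\{\Omega_j\}_{j=1}^k$ is called an \underline{equipartition} when the lowest Dirichlet eigenvalue $\lambda_1(\Omega_j)$ is independent of $j$, and this number is then its \underline{energy} $\lambda(P)$. Berkolaiko, Kuchment and Smilansky \cite{BKS} showed that a generic nodal partition is a critical point of the energy among equipartitions, with Morse index equal to the nodal deficiency. The second formula, found in \cite{CJM} and sharpened in \cite{BCHS}, gives the deficiency as the number of negative eigenvalues of a two-sided Dirichlet-to-Neumann map on the nodal set.

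The two formulas were connected by Berkolaiko, Canzani, Cox and Marzuola \cite{BCCM}, who proved that the Hessian of the energy is, up to a weight, the Dirichlet-to-Neumann map. They start from the formula for the second derivative of a Dirichlet eigenvalue under a deformation of the domain, quoted from \cite{G}. This contains the mean curvature of the boundary and the acceleration of the deformation, and these terms cancel between neighboring subdomains. In \cite{BCCKM} a second variation formula is derived for surfaces with corners, and again the extra terms are shown to cancel in the sum.

Our aim is to prove the theorem of \cite{BCCM} without computing the second variation of any individual eigenvalue. The idea is easiest to see for the nodal partition $P$ of $\psi_*$. Put $Q[u]=\int_M(|\nabla u|^2-\lambda_*u^2)$, and let $U$ be any linear combination of the ground states of another equipartition $\tilde P$. Since $\psi_*$ lies in the nullspace of $Q$,
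\begin{equation}\label{eq:idea}
	\big(\lambda(\tilde P)-\lambda_*\big)\|U\|_{L^2}^2=Q[U]=Q[U-\psi_*].
\end{equation}
The right-hand side is already quadratic in the perturbation, so we need $U-\psi_*$ only to first order. To that order it solves the Helmholtz equation on each $\Omega_j$, and on such functions $Q$ is by definition the Dirichlet-to-Neumann form.

The closest precedent is the proof of the index theorem in \cite{BKS}. There the energy is also viewed as a quadratic form evaluated on combinations of ground states, and the smooth dependence of the ground states on the partition is used to compare Morse indices in the bipartite case. Identity \eqref{eq:idea} itself is the familiar reason why a Rayleigh quotient is accurate to second order. For non-bipartite partitions we replace $\psi_*$ by the sign-reversed sums of ground states used by Conti, Terracini and Verzini \cite{CTV}; compare the pair compatibility condition in \cite{BCHS}. What we add is the observation that these ingredients give the Hessian itself, by means of a single coercivity estimate. As in \cite{BCCM}, we treat smooth partitions only.

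\section{Statement of results}\label{sec:results}

The setting is that of \cite{BCCM}. We write $\psi_j$ for the positive, $L^2$-normalized Dirichlet ground state of $\Omega_j$, and $\nu_j$ for the outward unit normal.

\begin{define}
A family $P=\{\Omega_j\}_{j=1}^k$ of disjoint, nonempty, connected open sets is a \underline{generic partition} if the closures $\overline\Omega_j$ cover $M$, each $\overline\Omega_j$ is a smooth manifold with boundary $\pO_j$, and $\p\psi_j/\p\nu_j$ has no zeros on $\pO_j$.
\end{define}

Every component of $\Sigma:=\bigcup_j\pO_j$ then borders exactly two subdomains. Choose a smooth unit normal $\nu$ along $\Sigma$ and set $\chi_j:=\nu\cdot\nu_j$. This function is locally constant on $\pO_j$, with values $\pm1$, and $\chi_i=-\chi_j$ on $\pO_i\cap\pO_j$ for $i\ne j$.

Let $P$ be a generic equipartition with energy $\lambda_*$. For $s>(n+3)/2$, the equipartitions obtained from $P$ by small $H^s$ normal deformations form a Hilbert manifold $\cE$. We recall in Section~\ref{sec:manifold} that if $P$ is critical for $\lambda\colon\cE\to\bbR$, then there are numbers $a_j>0$ and a smooth function $\rho>0$ on $\Sigma$ with
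\begin{equation}\label{eq:rho}
	a_1^2+\cdots+a_k^2=1,\qquad \rho=-a_j\frac{\p\psi_j}{\p\nu_j}\quad\text{on }\pO_j\text{ for every }j.
\end{equation}
Let $H^r_\rho(\Sigma)$ be the space $H^r(\Sigma)$ with the norm $\|\rho\phi\|_{H^r}$, and $L^2_\rho:=H^0_\rho$. Define
\begin{align*}
	\cF&:=\bigg\{\phi\in L^2_\rho(\Sigma):\int_{\pO_j}\chi_j\phi\Big(\frac{\p\psi_j}{\p\nu_j}\Big)^2=0\text{ for all }j\bigg\},\\
	S&:=\bigg\{f\in L^2(\Sigma):\int_{\pO_j}\chi_jf\,\frac{\p\psi_j}{\p\nu_j}=0\text{ for all }j\bigg\}.
\end{align*}
By \eqref{eq:rho}, multiplication by $\rho$ is a unitary map from $\cF$ onto $S$. The two-sided Dirichlet-to-Neumann map $\Lambda=\Lambda_{P,\nu}$ is a self-adjoint operator on $S$, constructed in Section~\ref{sec:DtN}.

\begin{theorem}[{\cite[Theorem~3]{BCCM}}]\label{thm:main}
Let $s>(n+3)/2$, and suppose the generic equipartition $P$ is a critical point of $\lambda\colon\cE\to\bbR$. For every smooth unit normal $\nu$ and all $\phi_1,\phi_2\in H^s_\rho(\Sigma)\cap\cF$,
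\begin{equation}\label{eq:main}
	h(\phi_1,\phi_2):=\Hess\lambda(P)(\phi_1\nu,\phi_2\nu)=2\big\langle\Lambda(\rho\phi_1),\rho\phi_2\big\rangle_{L^2(\Sigma)}.
\end{equation}
As a form in $\cF$ with domain $H^s_\rho(\Sigma)\cap\cF$, $h$ is semibounded and closable. The self-adjoint operator $\cH$ associated with its closure is $\cH\phi=2\rho^{-1}\Lambda(\rho\phi)$, and
\begin{equation}\label{eq:domain}
	H^1_\rho(\Sigma)\cap\cF\subseteq\dom(\cH)\subseteq H^{1/2}_\rho(\Sigma)\cap\cF.
\end{equation}
\end{theorem}

For completeness we also deduce the consequences for the Morse index $n_-$ and the nullity $n_0$.

\begin{cor}[{\cite[Corollary~5 and Theorem~6]{BCCM}}]\label{cor:index}
The operators $\cH$ and $2\Lambda$ are unitarily equivalent. Moreover, $n_-(h)=n_-(\Lambda)$ and $n_0(h)=n_0(\Lambda)$.
\end{cor}

\subsection*{Outline}
Section~\ref{sec:prelim} sets up the objects in Theorem~\ref{thm:main}. The description of $\cE$, which is needed to state the theorem, is quoted from \cite{BKS}. Everything else is proved from textbook facts: the trace theorem, the Lax--Milgram lemma, elliptic regularity on smooth domains, and the representation of closed forms by operators. The new argument is in Section~\ref{sec:var}. In Section~\ref{sec:close} we pass to the closure, and Section~\ref{sec:example} gives an example.

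\section{Preliminaries}\label{sec:prelim}

\subsection{Nearby equipartitions}\label{sec:manifold}

Fix a smooth extension $\tilde\nu$ of $\nu$ to $M$ and a bounded extension operator $E\colon H^s(\Sigma)\to H^{s+1/2}(M)\subset C^2(M)$. For small $\phi\in H^s(\Sigma)$, let $F_\phi$ be the time-one flow of the vector field $X_\phi:=(E\phi)\tilde\nu$. We use $\phi$ as a coordinate for the partition $F_\phi(P)$, and $\cE$ is the set of those $F_\phi(P)$ that are equipartitions.

The following facts come from \cite[Sections~2 and~3]{BKS} and form the framework of \cite{BCCM}. Each function $\phi\mapsto\lambda_1(F_\phi(\Omega_j))$ is smooth, and its differential at $0$ is given by Hadamard's first variation formula,
\[
	\ell_j(\phi)=-\int_{\pO_j}\chi_j\phi\Big(\frac{\p\psi_j}{\p\nu_j}\Big)^2.
\]
The set $\cE$ is a smooth submanifold, with $T_P\cE=\{\phi\in H^s(\Sigma):\ell_1(\phi)=\cdots=\ell_k(\phi)\}$.

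Criticality of $P$ means that the common value of the $\ell_j$ on $T_P\cE$ is zero, so that
\[
	T_P\cE=H^s_\rho(\Sigma)\cap\cF.
\]
It also gives \eqref{eq:rho}, by the Lagrange multiplier argument of \cite{BKS}. Indeed, $\ell_1$ must be a linear combination of the $\ell_j-\ell_1$, so $\sum c_j\ell_j=0$ for some $c_j$ with $\sum c_j=1$. This says that $c_i(\p\psi_i/\p\nu_i)^2=c_j(\p\psi_j/\p\nu_j)^2$ on each $\pO_i\cap\pO_j$. As $M$ is connected, the $c_j$ all have the same sign, and we take $a_j=\sqrt{c_j}$.

\subsection{The Dirichlet-to-Neumann form}\label{sec:DtN}

For an open set $D\subset M$ put
\[
	Q_D(u,v):=\int_D\big(\nabla u\cdot\nabla v-\lambda_*uv\big),\qquad Q_D[u]:=Q_D(u,u),
\]
and abbreviate $Q_j:=Q_{\Omega_j}$. The symbol $\perp$ refers to $L^2(\Omega_j)$, and $H^{-1}$ is the dual of $H^1_0(\Omega_j)$.

\begin{lemma}\label{lem:gap}
Every $w\in H^1(\Omega_j)$ with $w\perp\psi_j$ satisfies
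\begin{equation}\label{eq:gap}
	\|w\|_{H^1(\Omega_j)}\le C\big(\|w\|_{H^{1/2}(\pO_j)}+\|Q_j(w,\cdot)\|_{H^{-1}}\big).
\end{equation}
For each $f\in H^{1/2}(\Sigma)\cap S$ there is a unique $u_j^f\in H^1(\Omega_j)$ with
\[
	(\Delta+\lambda_*)u_j^f=0,\qquad u_j^f\big|_{\pO_j}=\chi_jf,\qquad u_j^f\perp\psi_j.
\]
\end{lemma}

\begin{proof}
Since $\lambda_*=\lambda_1(\Omega_j)<\lambda_2(\Omega_j)$, we have $Q_j[z]\ge c\|z\|_{H^1}^2$ on $Y:=\{z\in H^1_0(\Omega_j):z\perp\psi_j\}$. Any function in $H^{1/2}(\pO_j)$ has an extension $e\in H^1(\Omega_j)$ of comparable norm, and by subtracting a multiple of $\psi_j$ we can arrange that $e\perp\psi_j$.

If $e$ extends the trace of $w$, then $z=w-e\in Y$ and $c\|z\|_{H^1}^2\le Q_j(w,z)-Q_j(e,z)$. This proves \eqref{eq:gap}, and hence uniqueness. If $e$ extends $\chi_jf$, the Lax--Milgram lemma gives $u\in e+Y$ with $Q_j(u,\cdot)=0$ on $Y$. In addition $Q_j(u,\psi_j)=\int_{\pO_j}\chi_jf\,\p\psi_j/\p\nu_j=0$, so $Q_j(u,\cdot)$ vanishes on all of $H^1_0(\Omega_j)$.
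\end{proof}

The \underline{Dirichlet-to-Neumann form} is
\[
	\fa(f_1,f_2):=\sum_{j=1}^kQ_j\big(u_j^{f_1},u_j^{f_2}\big),\qquad\dom(\fa):=H^{1/2}(\Sigma)\cap S,
\]
and $\Lambda$ is defined as the self-adjoint operator it generates in $S$. The next lemma justifies this definition. Its content is standard (see \cite{AM,BCHS} and \cite[Chapter~4]{M}), and we include a short proof.

\begin{lemma}\label{lem:form}\leavevmode
\begin{enumerate}
\item $C^\infty(\Sigma)\cap S$ is dense in $H^r(\Sigma)\cap S$ for every $r\ge0$.
\item For large $K$, $\fa[f]+K\|f\|_{L^2}^2$ is comparable to $\|f\|_{H^{1/2}}^2$. Hence $\fa$ is closed and semibounded.
\item $H^1(\Sigma)\cap S\subseteq\dom(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $S^\perp$ is spanned by finitely many smooth functions. The orthogonal projection onto $S$ is therefore bounded on $H^r$ and preserves $C^\infty$.

(2) The upper bound follows from \eqref{eq:gap}. For the lower bound, write $u=u_j^f$. Because $u\perp\psi_j$, there is $z\in H^2\cap H^1_0(\Omega_j)$ with $-(\Delta+\lambda_*)z=u$ and $\|z\|_{H^2}\le C\|u\|_{L^2}$. Green's formula gives
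\[
	0=Q_j(u,z)=\|u\|_{L^2}^2+\int_{\pO_j}\chi_jf\,\frac{\p z}{\p\nu_j},
\]
so $\|u\|_{L^2}\le C\|f\|_{L^2}$. For large $K$ we get $\fa[f]+K\|f\|_{L^2}^2\ge\sum_j\|u_j^f\|_{H^1}^2\ge c\|f\|_{H^{1/2}}^2$.

(3) We use Rellich's identity \cite{R}. Let $f\in S$ be smooth, so that $u=u_j^f$ is smooth on $\overline\Omega_j$, and let $Z$ be a smooth vector field equal to $\nu_j$ on $\pO_j$. In the divergence of $2(Zu)\nabla u-|\nabla u|^2Z$, the only second derivatives that survive are in the term $2(Zu)\Delta u=-2\lambda_*uZu$. The divergence theorem and \eqref{eq:gap} thus give
\[
	\int_{\pO_j}\Big(\frac{\p u}{\p\nu_j}\Big)^2\le\int_{\pO_j}|\nabla_\Sigma f|^2+C\|u\|_{H^1}^2\le C\|f\|_{H^1(\Sigma)}^2.
\]
Consequently, for all $f_2\in\dom(\fa)$,
\[
	|\fa(f,f_2)|=\bigg|\sum_j\int_{\pO_j}\chi_jf_2\,\frac{\p u_j^f}{\p\nu_j}\bigg|\le C\|f\|_{H^1}\|f_2\|_{L^2}.
\]
By (1) and (2), this bound on $\fa(f,f_2)$ extends to all $f\in H^1(\Sigma)\cap S$, and it implies $f\in\dom(\Lambda)$.
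\end{proof}

\section{The second variation}\label{sec:var}

We first continue each ground state across the boundary of its subdomain. Define
\[
	\Psi_j:=a_j\psi_j\ \text{ on }\overline\Omega_j,\qquad\Psi_j:=-a_i\psi_i\ \text{ on }\overline\Omega_i\quad(i\ne j).
\]
By \eqref{eq:rho}, on both sides of $\pO_j$ we have
\begin{equation}\label{eq:Psi}
	\Psi_j=0,\qquad\nabla\Psi_j=-\rho\nu_j.
\end{equation}
Thus $\Psi_j$ solves $(\Delta+\lambda_*)\Psi_j=0$ weakly in a neighborhood $N_j$ of $\overline\Omega_j$, and is smooth there by interior regularity. The following lemma is the general form of \eqref{eq:idea}.

\begin{lemma}\label{lem:identity}
Let $D_1,\dots,D_k$ be disjoint open sets that cover $M$ up to a null set, with $\overline D_j\subset N_j$. If $U_j\in H^1_0(D_j)$ for each $j$, then
\[
	\sum_jQ_{D_j}[U_j]=\sum_jQ_{D_j}[U_j-\Psi_j].
\]
\end{lemma}

\begin{proof}
The cross terms $Q_{D_j}(\Psi_j,U_j)$ vanish because $\Psi_j$ solves the equation on $D_j$. The function $|\nabla\Psi_j|^2-\lambda_*\Psi_j^2$ on $M\setminus\Sigma$ does not depend on $j$, so $\sum_jQ_{D_j}[\Psi_j]$ is its integral over $M$. This integral equals $\sum_iQ_i[a_i\psi_i]=0$.
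\end{proof}

Now let $\phi\in T_P\cE$, and choose a smooth curve $F_{\phi_t}(P)$ in $\cE$ with $\phi_0=0$ and initial velocity $\phi$. Write $F_t$, $X_t$ and $\lambda_t$ for $F_{\phi_t}$, $X_{\phi_t}$ and $\lambda(F_t(P))$. Since $P$ is critical,
\begin{equation}\label{eq:taylor}
	\lambda_t-\lambda_*=\tfrac12t^2\,h(\phi,\phi)+o(t^2).
\end{equation}
As $t\to0$ we have $X_t/t\to X_\phi$ in $C^1$. In particular, the time-$\tau$ flow $F_t^\tau$ of $X_t$ tends to the identity in $C^1$, uniformly for $0\le\tau\le1$. We need nothing more about the deformation.

Put $D_j:=F_t(\Omega_j)$. For small $t\neq0$, let $U_j$ be the multiple of the ground state of $D_j$ for which
\[
	w_j:=\frac{(U_j-\Psi_j)\circ F_t}{t}\in H^1(\Omega_j)
\]
is orthogonal to $\psi_j$. This multiple exists because the ground states of $D_j$ and $\Omega_j$ are both positive. Since $Q_{D_j}[U_j]=(\lambda_t-\lambda_*)\|U_j\|_{L^2}^2$ for every $j$, Lemma~\ref{lem:identity} gives the exact formula
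\begin{equation}\label{eq:exact}
	\frac{\lambda_t-\lambda_*}{t^2}\sum_j\|U_j\|_{L^2(D_j)}^2=\sum_jQ_{D_j}\big[w_j\circ F_t^{-1}\big].
\end{equation}
It remains to let $t\to0$. Below, $\|\cdot\|$ is the norm of $H^1(\Omega_j)$. The metrics $F_t^*g$ converge uniformly to $g$, so a change of variables gives
\begin{equation}\label{eq:pullback}
	Q_{D_j}\big(v\circ F_t^{-1},z\circ F_t^{-1}\big)=Q_j(v,z)+o(1)\|v\|\,\|z\|
\end{equation}
uniformly in $v,z\in H^1(\Omega_j)$.

\begin{lemma}\label{lem:limit}
As $t\to0$, $w_j\to u_j^{\rho\phi}$ in $H^1(\Omega_j)$.
\end{lemma}

\begin{proof}
Write $u=u_j^{\rho\phi}$. We apply \eqref{eq:gap} to $w_j-u$, which is orthogonal to $\psi_j$.

On $\pO_j$ both $U_j\circ F_t$ and $\Psi_j$ vanish. Hence, by \eqref{eq:Psi},
\[
	w_j=-\frac{\Psi_j\circ F_t-\Psi_j}{t}=-\int_0^1\big(t^{-1}X_t\Psi_j\big)\circ F_t^\tau\,d\tau\ \longrightarrow\ -X_\phi\Psi_j=\chi_j\rho\phi
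\]
in $C^1(\pO_j)$. So the trace of $w_j-u$ tends to zero in $H^{1/2}(\pO_j)$.

Next, let $z\in H^1_0(\Omega_j)$. The equations satisfied by $U_j$ and $\Psi_j$ on $D_j$ give
\[
	Q_{D_j}\big(w_j\circ F_t^{-1},z\circ F_t^{-1}\big)=\frac{\lambda_t-\lambda_*}{t}\int_{D_j}U_j\,(z\circ F_t^{-1}).
\]
The quotient on the right tends to zero by \eqref{eq:taylor}, and $\|U_j\|_{L^2}\le C(1+\|w_j\|)$. Using \eqref{eq:pullback} and $Q_j(u,z)=0$, we obtain $|Q_j(w_j-u,z)|\le o(1)(1+\|w_j\|)\|z\|$.

Now \eqref{eq:gap} yields
\[
	\|w_j-u\|\le o(1)\big(1+\|w_j\|\big)\le o(1)\big(1+\|u\|+\|w_j-u\|\big),
\]
and therefore $\|w_j-u\|\to0$.
\end{proof}

By Lemma~\ref{lem:limit} and \eqref{eq:pullback}, the right-hand side of \eqref{eq:exact} tends to $\fa[\rho\phi]$. Also $U_j\circ F_t=\Psi_j\circ F_t+tw_j\to a_j\psi_j$ in $L^2(\Omega_j)$, so $\sum_j\|U_j\|_{L^2}^2\to\sum_ja_j^2=1$. Comparison with \eqref{eq:taylor} gives $h(\phi,\phi)=2\fa[\rho\phi]$, and by polarization
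\begin{equation}\label{eq:ha}
	h(\phi_1,\phi_2)=2\fa(\rho\phi_1,\rho\phi_2)\qquad\text{for all }\phi_1,\phi_2\in H^s_\rho(\Sigma)\cap\cF.
\end{equation}

\begin{rem}
The mean curvature and the acceleration of the curve would appear if we expanded a single term $Q_{D_j}[\Psi_j]$ to second order in $t$. Lemma~\ref{lem:identity} makes this unnecessary, since these terms add up to zero for every $t$.
\end{rem}

\section{The closure of the Hessian}\label{sec:close}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $s>1$, Lemma~\ref{lem:form}(3) shows that $\rho\phi_1\in\dom(\Lambda)$, so \eqref{eq:ha} is the same as \eqref{eq:main}.

The unitary map $\phi\mapsto\rho\phi$ from $\cF$ to $S$ carries $H^r_\rho(\Sigma)\cap\cF$ onto $H^r(\Sigma)\cap S$ for each $r\geq0$. By \eqref{eq:ha}, it carries $h$ to the restriction of $2\fa$ to $H^s(\Sigma)\cap S$. By parts (1) and (2) of Lemma~\ref{lem:form}, this restriction is semibounded and has closure $2\fa$. Hence $h$ is semibounded and closable, and $\cH=2\rho^{-1}\Lambda\rho$. Finally, \eqref{eq:domain} follows from $H^1(\Sigma)\cap S\subseteq\dom(\Lambda)\subseteq\dom(\fa)$.
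\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
The unitary equivalence has just been shown. A finite-dimensional subspace on which $\fa$ is negative definite keeps this property when its basis is slightly perturbed in $H^{1/2}$, so Lemma~\ref{lem:form}(1) gives $n_-(h)=n_-(\Lambda)$. By the same density, the nullspace of $h$ is $\rho^{-1}(H^s(\Sigma)\cap\ker\Lambda)$. It thus suffices to show that every $f\in\ker\Lambda$ is smooth.

Consider tuples $(v_j)$ with $v_j\in H^1(\Omega_j)$ and $v_j|_{\pO_j}=\chi_jf_2$ for some $f_2\in H^{1/2}(\Sigma)$. If $Q_j(\psi_j,v_j)=0$ for all $j$, then $f_2\in S$ and $\sum_jQ_j(u_j^f,v_j)=\fa(f,f_2)=0$. By linear algebra, there are constants $b_j$ such that
\[
	\sum_jQ_j\big(u_j^f-b_j\psi_j,\,v_j\big)=0
\]
for all such tuples. Near a component of $\Sigma$, treat the two relevant $\chi_j$ as constants and take $v_j=\chi_j\zeta$, where $\zeta$ is a test function supported near that component. We find that the two functions $\chi_j(u_j^f-b_j\psi_j)$, which have the common trace $f$, join to form a weak solution of $(\Delta+\lambda_*)u=0$. This solution is smooth, and hence so is $f$.
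\end{proof}

\section{Example: parallel strips on the torus}\label{sec:example}

Divide the flat torus $(\bbR/k\pi\bbZ)\times(\bbR/L\bbZ)$ into the $k\geq2$ strips $\Omega_j=\{(j-1)\pi<x<j\pi\}$. This is a critical equipartition with $\lambda_*=1$ and $\rho^2=2/(k\pi L)$. Near $\overline\Omega_j$ we have $\Psi_j=(-1)^{j-1}\rho\sin x$. When $k$ is odd these functions do not come from a single eigenfunction on the torus, but Lemma~\ref{lem:identity} applies all the same.

Suppose $L>2\pi$, and put $m=2\pi/L$ and $\omega=\sqrt{1-m^2}$. Take $\nu=\p_x$ and $\phi=b_j\cos(my)$ on the circle $x=j\pi$, with indices modulo $k$. Then $u_j^{\rho\phi}=\rho\,v_j(x)\cos(my)$, where $v_j''+\omega^2v_j=0$ and $v_j$ has boundary values $-b_{j-1}$ and $b_j$. Formula \eqref{eq:ha} becomes
\[
	h(\phi,\phi)=\frac{4\omega}{k\pi\sin(\omega\pi)}\sum_{j=1}^k\big(b_j^2\cos(\omega\pi)+b_{j-1}b_j\big).
\]
The minimum of $\sum b_{j-1}b_j$ subject to $\sum b_j^2=1$ is $-1$ for even $k$ and $-\cos(\pi/k)$ for odd $k$. The strips are therefore unstable once the aspect ratio $L/(k\pi)$ exceeds $2/k$ for even $k$, or $2/\sqrt{k^2-1}$ for odd $k$. These values agree with the thresholds for non-minimality obtained in \cite{HH} and \cite{BL}, respectively.

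\end{document}
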